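\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\HH{{\mathfrak H}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Superspecial curves of genus four]{Superspecial curves of genus four and\\ complex multiplication by $\QQ(\sqrt{-35})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a curve of genus $4$ whose Jacobian is isogenous to the fourth power of an elliptic curve with complex multiplication by $\QQ(\sqrt{-35})$, and we show that it has potentially good reduction outside $2$, $3$ and $7$. Hence there is a superspecial curve of genus $4$ in every odd characteristic $p$ that is inert in $\QQ(\sqrt{-35})$. As an application, we prove that the Weil upper bound over $\FF_{p^2}$ is attained in genus $4$ whenever $5$ is a square and $-7$ is a non-square modulo an odd prime $p\neq 5$.
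\end{abstract}

\maketitle

\section{Introduction}
A curve in this paper is smooth, projective and geometrically irreducible. In characteristic $p$ it is called \emph{superspecial} if over $\overline\FF_p$ its Jacobian is isomorphic to a product of supersingular elliptic curves. A curve that attains the upper or the lower Weil bound over $\FF_{p^2}$ is superspecial. T.~Ekedahl~\cite{Ek} proved that the genus $g$ of a superspecial curve satisfies $2g\leq p^2-p$. Since then it has been an open problem to find the pairs $(g,p)$ that occur.

For $g\leq 3$ every irreducible principally polarized abelian variety is geometrically a Jacobian, and the problem is solved~\cite{IKO, Ib}. In genus $4$ the Jacobians form a hypersurface in the moduli space. A superspecial curve of genus $4$ exists for $p=5$, and does not exist for $p=2,3,7$~\cite{Ek, KH}. M.~Kudo, S.~Harashita and E.~Howe~\cite{KHH} gave such a curve for every $p\equiv 5\bmod 6$, and found one by computer for $7<p<20000$. R.~Ohashi~\cite{Oh} extended the computation to $p<10^6$. Some further congruence classes come from curves with large automorphism groups, such as $y^2=x^{10}+1$ and $y^2=x^9+x$. The weaker property of being supersingular is realized in genus $4$ for all $p$~\cite{KHS}.

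A Jacobian in characteristic zero that is isogenous to a power of a CM elliptic curve settles the problem for half of all primes. The difficulty is that there is no evident reason for such an abelian variety to be a Jacobian. In the usual examples the reason is a group of automorphisms of the curve~\cite{Be}; for instance, the curve used in~\cite{KHH} has complex multiplication by $\QQ(\sqrt{-3})$. We give an example for a field of class number two.

\begin{thm}\label{thm_CM}
There is a curve $C$ of genus $4$ over $\overline\QQ$ with the following properties:
\begin{itemize}
\item there is an isogeny $E^2\times (E')^2\to J(C)$ of degree $81$, where $E$ and $E'$ are the two elliptic curves with complex multiplication by the maximal order of $\QQ(\sqrt{-35})$;
\item $C$ has good reduction at every place of $\overline\QQ$ that does not divide $42$.
\end{itemize}
\end{thm}

The main result of the paper concerns the reductions of $C$.

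\begin{thm}\label{thm_ssp}
Let $p$ be an odd prime such that $\left(\frac{-35}{p}\right)=-1$. Then there is a superspecial curve of genus $4$ in characteristic $p$. Moreover,
\begin{enumerate}
\item if $p\equiv\pm1\bmod 5$, then there is a curve of genus $4$ over $\FF_p$ with $p^2+8p+1$ points over $\FF_{p^2}$;
\item if $p\equiv\pm2\bmod 5$ and $p\equiv 1\bmod 3$, then there is a curve of genus $4$ over $\FF_p$ with $p^2-8p+1$ points over $\FF_{p^2}$.
\end{enumerate}
\end{thm}

If $N$ is not divisible by $35$, then the theorem applies to half of the primes in every reduced residue class modulo $N$. It is not a complete solution of the problem in genus $4$, since it says nothing about the primes that split in $\QQ(\sqrt{-35})$. At those primes $C$ has ordinary reduction, and we get the following statement.

\begin{thm}\label{thm_ord}
Let $q$ be a prime power, and let $a$ be an integer prime to $q$ such that $4q-a^2=315f^2$ for some integer $f$. Then there is a curve of genus $4$ over $\FF_q$ with either $q+1+4a$ or $q+1-4a$ rational points.
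\end{thm}

We obtain $J(C)$ by gluing polarizations, a method used by J.-P.~Serre and K.~Lauter in genus $2$ and $3$~\cite{La02}. We glue four curves of the Hesse pencil along their $3$-torsion; for two curves this gluing is studied in~\cite{Dj}. To recognize a Jacobian we restrict the Schottky form to a product of modular curves, in the spirit of the restriction method of C.~Poor and D.~Yuen~\cite{PY}. The closest earlier works on such Jacobians in genus $4$ are~\cite{BK}, where two abelian surfaces are glued along their $2$-torsion, and~\cite{KNRR}, where the Schottky form is evaluated by computer in the isogeny class of a power of an elliptic curve over a given finite field.

\section{Preliminaries}
\subsection{The Hesse pencil}\label{hesse}
We refer to~\cite{AD} for the facts in this subsection. Let $\omega$ be a primitive cube root of unity. We work over $\ZZ[\omega,1/3]$. If $t^3-1$ is invertible, then
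\[E_t:\quad x^3+y^3+z^3=3txyz\]
is an elliptic curve with origin $(1:-1:0)$. The group $E_t[3]$ consists of the nine base points of the pencil. Its group law and its Weil pairing do not depend on $t$, and we denote it by $V$. The Hesse pencil is the universal elliptic curve with full level $3$ structure. In particular, if an isomorphism $E_t\to E_{t'}$ induces $\pm1$ on $V$, then $t=t'$. We have
\[j(E_t)=\gamma(t)^3,\qquad\text{where}\quad \gamma(t)=\frac{3t(t^3+8)}{t^3-1}.\]
A direct computation shows that
\begin{equation}\label{eq_u}
\gamma=3u-6-\frac{9}{u},\qquad\text{where}\quad u=u(t)=\frac{t^2+t+1}{t-1}.
\end{equation}

An element $h\in\SL(V)$ acts on the $t$-line, and gives isomorphisms $E_t\to E_{h(t)}$ that induce $h$ on $V$. The element $-1$ acts on each $E_t$ as multiplication by $-1$. The elements of order $4$ act on the $t$-line by the three involutions
\[t\mapsto \frac{\zeta(t+2\zeta)}{t-\zeta},\qquad \zeta^3=1.\]
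They preserve $\gamma$. The involution with $\zeta=1$ preserves $u$, and the other two send $u$ to $-3/u$.

Over $\CC$ the parameter $t$ is a coordinate on the modular curve $X(3)$. Thus there is a local isomorphism $\tau\mapsto t(\tau)$ from the upper half plane $\HH$ onto $\CC\setminus\{1,\omega,\omega^2\}$ such that $E_{t(\tau)}\cong\CC/(\ZZ+\tau\ZZ)$, and the points $1/3$ and $\tau/3$ correspond to a fixed basis of $V$.

\begin{lemma}\label{S8}
There is a cusp form $\varphi$ of weight $8$ for $\Gamma(3)$ without zeros in $\HH$ such that $S_8(\Gamma(3))$ has the basis $\varphi,\varphi t,\dots,\varphi t^4$.
\end{lemma}
\begin{proof}
The curve $X(3)$ has genus $0$, four regular cusps and no elliptic points. Hence the line bundle of forms of weight $2$ has degree $2$, and the line bundle of cusp forms of weight $8$ has degree $8-4=4$. Take for $\varphi$ a section of the latter with a zero of order $4$ at $t=\infty$.
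\end{proof}

\subsection{Jacobians of dimension four}
We call a principally polarized abelian variety \emph{irreducible} if over an algebraic closure it is not a product of two principally polarized abelian varieties of positive dimension. We use three known results.

\begin{thm}[Schottky, Igusa~\cite{Ig81}, Freitag~\cite{Fr}]\label{schottky}
There is a cusp form $J$ of weight $8$ for $\Sp_8(\ZZ)$ whose zero locus in the moduli space is the closure of the set of Jacobians. In particular, an irreducible complex principally polarized abelian fourfold with period matrix $Z$ is a Jacobian if and only if $J(Z)=0$.\qed
\end{thm}

The next statement says that the lowest term of $J$ along the diagonal matrices is the asymptotic period relation of Poincar\'e. It is due to Rauch and Igusa; see~\cite{Ig81}, \cite[p.~167]{Ig82} and~\cite[Section 5]{FGS}.

\begin{thm}\label{poincare}
The Taylor expansion of $J$ in the six entries $Z_{jk}$, $j<k$, has no terms of degree less than $8$. Its part of degree $8$ is a holomorphic function of $Z_{11},\dots,Z_{44}$ multiplied by
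\[(xy+yz+zx)^2-4xyz(x+y+z),\]
where $x=Z_{12}Z_{34}$, $y=Z_{13}Z_{24}$ and $z=Z_{14}Z_{23}$.\qed
\end{thm}

\begin{thm}[Serre, appendix to~\cite{La01}]\label{serre}
Let $A$ be a principally polarized abelian variety over a finite field $k$ that becomes the Jacobian of a curve over $\bar k$. Then either $A$ or its twist by the automorphism $-1$ is the Jacobian of a curve over $k$.\qed
\end{thm}

\section{Polarizations on the product of four elliptic curves}\label{S3}
The matrix
\[W=\begin{pmatrix}0&1&1&1\\ 1&0&1&-1\\ 1&-1&0&1\\ 1&1&-1&0\end{pmatrix}\]
satisfies $WW^T=W^TW=3$. Let $c_1,\dots,c_4\in\FF_3^4$ be the reductions of its columns. Then
\[T=\{0,\pm c_1,\pm c_2,\pm c_3,\pm c_4\}\]
is a plane in $\FF_3^4$ equal to its orthogonal complement; it is known as the tetracode. The only zero coordinate of $c_l$ is the $l$-th one.

Let $t=(t_1,\dots,t_4)$ be Hesse parameters. Put
\[B(t)=E_{t_1}\times E_{t_2}\times E_{t_3}\times E_{t_4},\qquad \Delta=T\otimes V\subset V^4=B(t)[3].\]
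Since $T$ is self-dual, $\Delta$ is a maximal isotropic subgroup of $B(t)[3]$, of order $81$. By~\cite[\S 23, Theorem 2]{Mum}, three times the product polarization of $B(t)$ descends to a principal polarization on
\[A(t)=B(t)/\Delta.\]
The construction works over any $\ZZ[\omega,1/3]$-algebra in which all $t_i^3-1$ are invertible, and it commutes with base change.

\begin{lemma}\label{irr}
Let $k$ be an algebraically closed field of characteristic different from $3$. If no three of the parameters $t_i\in k$ are equal, then $A(t)$ is irreducible.
\end{lemma}
\begin{proof}
Let $\beta:B(t)\to A(t)$ be the quotient map. We denote by $\dagger$ the adjoint with respect to the two principal polarizations, so that $\beta^\dagger\beta=3$ and $\beta\beta^\dagger=3$. Suppose that $A(t)$ is reducible. The projection to a factor is an endomorphism $e\neq 0,1$ such that $e^2=e=e^\dagger$. Put $\alpha=\beta^\dagger e\beta$. Then
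\[\alpha^\dagger=\alpha,\qquad \alpha^2=3\alpha,\qquad \beta\alpha=3e\beta.\]
The last equality shows that $\alpha$ maps $B(t)[3]$ into $\Delta$.

Write $\alpha$ as a matrix of homomorphisms $\alpha_{ij}:E_{t_j}\to E_{t_i}$. The diagonal entries are integers $n_j$, and the first two equalities give
\[\sum_{i\neq j}\deg\alpha_{ij}=n_j(3-n_j).\]
Hence $0\leq n_j\leq 3$.

Assume that $n_j\in\{1,2\}$ for some $j$. The sum is then equal to $2$, so $\alpha_{lj}=0$ for some $l\neq j$. For $v\in V$ the vector $(\alpha_{ij}v)_i$ lies in $T\otimes V$, its $l$-th coordinate is zero, and its $j$-th coordinate is $n_jv$. Therefore it is equal to $\pm c_l\otimes v$, where the sign does not depend on $v$. Thus for the two indices $i\neq j,l$ the homomorphism $\alpha_{ij}$ induces $\pm1$ on $V$. These two homomorphisms are nonzero, so both have degree $1$. By Section~\ref{hesse}, three of the parameters are equal, contrary to the assumption.

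It follows that $\alpha$ is diagonal with entries $0$ and $3$. Then $\alpha/3$ is the projection to a proper nonempty set of factors, and it preserves $\Delta$, because $\beta(\alpha/3)=e\beta$. Choose $c_l$ whose support meets both this set and its complement. Its projection is a vector of $T$ with one or two nonzero coordinates. There is no such vector.
\end{proof}

Consider the polynomials
\[X=(t_1-t_2)(t_4-t_3),\quad Y=(t_1-t_3)(t_2-t_4),\quad U=(t_1-t_4)(t_3-t_2).\]
We have $X+Y+U=0$. Put $I(t)=XY+YU+UX$.

\begin{prop}\label{vanish}
Let $t_1,\dots,t_4$ be complex Hesse parameters such that $I(t)=0$. Then the form $J$ vanishes at $A(t)$.
\end{prop}
\begin{proof}
Let $\tau=(\tau_1,\dots,\tau_4)\in\HH^4$, let $t_i=t(\tau_i)$, and let $D=\diag(\tau_1,\dots,\tau_4)$. The lattice $L=\frac13W\ZZ^4$ contains $\ZZ^4$, and $L/\ZZ^4=\frac13T$. Hence $A(t)=\CC^4/(L+DL)$. The columns of $\frac13W$ form an orthonormal basis of $L$ for three times the standard scalar product. Applying $W^T$, we see that $A(t)$ has the period matrix
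\[Z(\tau)=\tfrac13W^TDW=\sum_i\tau_iP_i.\]
Here $P_i=\frac13w_i^Tw_i$, where $w_i$ is the $i$-th row of $W$. The $P_i$ are mutually orthogonal symmetric projectors of rank one. We compute the function $F(\tau)=J(Z(\tau))$.

For $\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ the matrix
\[M=\begin{pmatrix}1+(a-1)P_i& bP_i\\ cP_i&1+(d-1)P_i\end{pmatrix}\in\Sp_8(\QQ)\]
acts on $Z(\tau)$ by replacing $\tau_i$ with $(a\tau_i+b)/(c\tau_i+d)$, and its factor of automorphy is $c\tau_i+d$. For an element of $\Gamma(3)$ the matrix $M$ is integral. Thus $F$ is modular of weight $8$ for $\Gamma(3)$ in each variable. In general $J|_8M$ is a cusp form for a congruence subgroup. Its Fourier expansion involves only positive definite matrices $S$, and $\tr(SP_i)>0$ for such $S$. Hence $F$ is a cusp form in each variable. By Lemma~\ref{S8},
\[F(\tau)=\Phi(t_1,t_2,t_3,t_4)\prod_i\varphi(\tau_i),\]
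where $\Phi$ is a polynomial of degree at most $4$ in each variable.

The off-diagonal entries of $Z(\tau)$ are given by
\begin{align*}
3Z_{12}&=\tau_4-\tau_3,& 3Z_{13}&=\tau_2-\tau_4,& 3Z_{14}&=\tau_3-\tau_2,\\
3Z_{34}&=\tau_1-\tau_2,& 3Z_{24}&=\tau_1-\tau_3,& 3Z_{23}&=\tau_1-\tau_4.
\end{align*}
In the notation of Theorem~\ref{poincare} we get $x+y+z=0$ and $xy+yz+zx=I(\tau)/81$. Therefore, for every $\tau_0\in\HH$ there is a constant $\kappa$ such that
\begin{equation}\label{eq_taylor}
F(\tau_0+s_1,\dots,\tau_0+s_4)=\kappa I(s)^2+O(|s|^9).
\end{equation}

Regard $\Phi$ as a section of $\mathcal O(4,4,4,4)$ on $(\PP^1)^4$. The function $t(\tau)$ is a local isomorphism, and $\varphi$ has no zeros. By~\eqref{eq_taylor}, the section $\Phi$ has multiplicity at least $8$ at a general point of the diagonal $t_1=t_2=t_3=t_4$, and hence at all points of this diagonal. At $(0,0,0,0)$ this says that all monomials of $\Phi$ have total degree at least $8$. At $(\infty,\infty,\infty,\infty)$ it says that they have total degree at most $16-8=8$.

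Thus $\Phi$ is homogeneous of degree $8$, and it is equal to its Taylor term of degree $8$ at the origin. Apply~\eqref{eq_taylor} to a point $\tau_0$ with $t(\tau_0)=0$. We find that $\Phi$ is a constant multiple of $I(t)^2$. The proposition follows.
\end{proof}

\section{A curve of genus four and its reductions}\label{S4}
We now exhibit a solution of the equation $I(t)=0$ with complex multiplication. Let $\eps=9-4\sqrt5$. This is a unit, and $\eps+\eps^{-1}=18$. For the rest of the paper we put
\[t_{1},t_2=\frac{3-2\sqrt5\pm\sqrt{-7}}{3},\qquad t_{3},t_4=-41+18\sqrt5\pm\eps\sqrt{21}.\]
These numbers lie in the field $H=\QQ(\sqrt{-3},\sqrt5,\sqrt{-7})$. Let $R=\mathcal O_H[1/3]$.

\begin{lemma}\label{point}
\begin{enumerate}
\item The numbers $t_1,t_2$ are the roots of the equation $u(t)=\eps/3$, and $t_3,t_4$ are the roots of $u(t)=-9\eps$.
\item Each $t_i^3-1$ is a unit of $R$. The differences $t_1-t_2$ and $t_3-t_4$ are units of $R[1/14]$.
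\item Over $\overline\QQ$ we have $E_{t_1}\cong E_{t_2}$ and $E_{t_3}\cong E_{t_4}$, and these are the two elliptic curves with complex multiplication by the maximal order of $\QQ(\sqrt{-35})$.
\item $I(t)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots of $t^2+t+1=u(t-1)$ have sum $u-1$ and product $u+1$. We have
\begin{align*}
t_1+t_2&=2-\tfrac43\sqrt5,& t_1t_2&=4-\tfrac43\sqrt5,\\
t_3+t_4&=-82+36\sqrt5,& t_3t_4&=-80+36\sqrt5.
\end{align*}
This proves $(1)$. It also gives $(t_1-1)(t_2-1)=(t_3-1)(t_4-1)=3$. Now $(2)$ follows from the equalities
\[t^3-1=u(t)(t-1)^2,\qquad t_1-t_2=\tfrac23\sqrt{-7},\qquad t_3-t_4=2\eps\sqrt{21}.\]

By~\eqref{eq_u},
\begin{align*}
\gamma(t_1)=\gamma(t_2)&=\eps-6-27\eps^{-1}=-240-112\sqrt5,\\
\gamma(t_3)=\gamma(t_4)&=\eps^{-1}-6-27\eps=-240+112\sqrt5.
\end{align*}
These two numbers have sum $-480$ and product $-5120$. Their cubes are therefore the roots of
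\[j^2+117964800\,j-134217728000,\]
which is the Hilbert class polynomial of discriminant $-35$~\cite{Ber}. This proves $(3)$.

Write $t_1,t_2=m\pm d$ and $t_3,t_4=m'\pm d'$, and let $\delta=m-m'$. Then $X=-4dd'$, and $Y-U=2(\delta^2-d^2-d'^2)$. Since $Y+U=-X$, we get
\[-I(t)=\tfrac34X^2+\tfrac14(Y-U)^2=12d^2d'^2+(\delta^2-d^2-d'^2)^2.\]
In our case $d^2=-7/9$, $d'^2=21\eps^2$ and $\delta=14\eps/3$. Hence
\[12d^2d'^2=-196\eps^2,\qquad \delta^2-d^2-d'^2=\tfrac79(\eps^2+1)=14\eps,\]
and $I(t)=0$.
\end{proof}

Thus $A=A(t)$ is a principally polarized abelian scheme over $R$.

\begin{proof}[Proof of Theorem~\ref{thm_CM}]
By Lemma~\ref{point}.(2), we have $t_1\neq t_2$ and $t_3\neq t_4$ in characteristic zero and modulo every prime that does not divide $42$. Any three indices include one of these two pairs. By Lemma~\ref{irr}, all the corresponding fibers of $A$ are irreducible.

Lemma~\ref{point}.(4), Proposition~\ref{vanish} and Theorem~\ref{schottky} show that $A$ is a Jacobian over $\CC$. By the Torelli theorem, it is the Jacobian of a curve $C$ over $\overline\QQ$. The quotient map $B(t)\to A$ is the required isogeny.

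Fix a place that does not divide $42$. Since $J(C)$ has good reduction, the stable reduction of $C$ is of compact type, and the reduction of $A$ is the polarized product of the Jacobians of its components~\cite{DM}. A singular stable curve of compact type has at least two components of positive genus. The reduction of $A$ is irreducible, so the stable reduction of $C$ is smooth.
\end{proof}

\begin{rem}
The four parameters are congruent to each other at the primes over $2$ and $7$. This agrees with the fact that there are no superspecial curves of genus $4$ in these characteristics. At the ramified prime $5$ the curve $C$ has good superspecial reduction.
\end{rem}

To count points we need some automorphisms of the tetracode. The signed permutations
\begin{align*}
g_0(x)&=(x_2,\,x_1,\,-x_3,\,x_4),& g_1(x)&=(x_2,\,-x_1,\,-x_4,\,x_3),\\
g_2(x)&=(x_3,\,x_4,\,-x_1,\,-x_2),& g_3(x)&=(x_4,\,-x_3,\,x_2,\,-x_1)
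\end{align*}
map $c_1$ and $c_2$ into $T$, and hence preserve $T$. They lie over the permutations $(12)$, $(12)(34)$, $(13)(24)$ and $(14)(23)$ respectively. We have $g_0^2=1$ and $g_1^2=g_2^2=g_3^2=-1$.

\begin{proof}[Proof of Theorem~\ref{thm_ssp}]
The prime $3$ splits in $\QQ(\sqrt{-35})$, and $7$ ramifies. Hence $p$ does not divide $42$. Reduce $t_i$, $A$ and $C$ at a place over $p$, and keep the same notation. By Deuring's theorem, the four curves $E_{t_i}$ are supersingular. The isogeny $B(t)\to A$ has degree prime to $p$, so the $a$-number of $A$ is $4$. By~\cite[Theorem 2]{Oo}, the variety $A$ is geometrically a product of supersingular elliptic curves. By Theorem~\ref{thm_CM}, it is the Jacobian of the smooth curve $C$. This proves the first assertion.

We now construct models over $\FF_p$. The field $H$ is multiquadratic, so $\omega$ and all $t_i$ lie in $\FF_{p^2}$. The $t_i$ are distinct. Indeed, $X\neq0$, and the equalities $X+Y+U=I=0$ then imply $YU=X^2\neq 0$.

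Let $\chi=\left(\frac{-3}{p}\right)$, so that $\chi p\equiv1\bmod3$. The Frobenius endomorphism of the supersingular curve $E_{t_i}$ over $\FF_{p^2}$ is the product of $\chi p$ and an automorphism. This automorphism fixes $V$, because $V$ consists of $\FF_{p^2}$-points. Hence it is trivial, and the Frobenius endomorphism is equal to $\chi p$.

In both cases of the theorem we choose an element $h\in\SL(V)$ that acts over $\FF_p$ and an involution $\rho\in S_4$ such that
\[h(t_i^p)=t_{\rho(i)}.\]
We denote by $g$ the one of $g_0,\dots,g_3$ that lies over $\rho$.

In case $(1)$ we take $h=1$. Here $\left(\frac5p\right)=1$, $\left(\frac{-7}p\right)=-1$, and $\left(\frac{21}p\right)=-\chi$. Thus $\rho=(12)(34)$ if $\chi=1$, and $\rho=(12)$ if $\chi=-1$. In both situations $g^2=-\chi$.

In case $(2)$ we have $\omega\in\FF_p$ and $\eps^p=\eps^{-1}$. Take for $h$ an element of order $4$ that sends $u$ to $-3/u$. The map $t\mapsto h(t^p)$ is an involution of $\PP^1(\FF_{p^2})$. By Lemma~\ref{point}.(1), it exchanges the pairs $\{t_1,t_2\}$ and $\{t_3,t_4\}$. Thus $\rho$ is $(13)(24)$ or $(14)(23)$, and $g^2=h^2=-1$.

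Let $f_i:E_{t_i}\to E_{t_{\rho(i)}}$ be the $p$-th power map followed by $h$. Since $h$ is defined over $\FF_p$, we have $f_{\rho(i)}f_i=h^2\chi p$. Let $\pi$ be the endomorphism of $B(t)$ whose only nonzero matrix entries are $\pi_{\rho(i),i}=g_{\rho(i),i}f_i$. All $f_i$ induce the same automorphism of $V$, and $g$ preserves $T$. Hence $\pi$ preserves $\Delta$, and it induces an endomorphism of $A$. We have
\[\pi^2=g^2h^2\chi p=\begin{cases}-p&\text{in case }(1),\\ \phantom{-}p&\text{in case }(2).\end{cases}\]

By construction, $\pi$ is the composition of the relative Frobenius morphism $A\to A^{(p)}$ with an isomorphism $\psi:A^{(p)}\to A$ of polarized varieties over $\FF_{p^2}$. Moreover, $\pi^4=p^2$ is the Frobenius endomorphism of $A$ over $\FF_{p^4}$. This equality is the cocycle condition for $\psi$ with respect to the extension $\FF_{p^4}/\FF_p$. By Weil descent, the polarized variety $A$ has a model over $\FF_p$ with Frobenius endomorphism $\pi$.

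By Theorem~\ref{serre}, there is a curve of genus $4$ over $\FF_p$ whose Jacobian has Frobenius endomorphism $\pi$ or $-\pi$. For either sign this curve has $p^2+1-8\pi^2$ points over $\FF_{p^2}$. This gives $(1)$ and $(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ord}]
Let $p$ be the prime divisor of $q$. Since $p$ does not divide $a$, it does not divide $315$. If $q$ were even, then $a$ and $f$ would be odd, and $4q=a^2+315f^2\equiv4\bmod 8$, which is impossible. Thus $p$ does not divide $42$, and it splits in $\QQ(\sqrt{-35})$. Reduce $A$ and $C$ at a place over $p$.

The curves $E_{t_i}$ are ordinary, and their endomorphism rings are the maximal order of $\QQ(\sqrt{-35})$. By Deuring's theory~\cite[Chapter 4]{Wa}, each of them has a model over $\FF_q$ with Frobenius endomorphism $(a\pm3f\sqrt{-35})/2$. On the $3$-torsion of each curve this endomorphism acts as the same scalar $a/2\bmod 3$. Therefore $\Delta$ is defined over $\FF_q$, and the polarized variety $A$ has a model over $\FF_q$ with Weil polynomial $(x^2-ax+q)^4$. It remains to apply Theorems~\ref{thm_CM} and~\ref{serre}.
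\end{proof}

\end{document}
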